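\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kQ}{\mathcal{Q}}
\newcommand{\kS}{\mathcal{S}}
\newcommand{\kT}{\mathcal{T}}
\newcommand{\kU}{\mathcal{U}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\numberwithin{equation}{section}

\title[Contact process on random geometric graphs]{Sharp extinction time of the contact process on random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Contact process; extinction time; random geometric graph.}
\subjclass[2020]{82C22; 60K35; 05C80.}

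\begin{document}
\maketitle

\begin{abstract}
We find the leading term of the logarithm of the extinction time of the contact process on random geometric graphs whose connection radius tends to infinity. For a constant intensity it equals $\log a-1+1/a$ per vertex, where $a>1$ is the infection rate times the mean degree. For a fixed radius we prove that an exponential rate exists at every infection rate. As the radius grows, the threshold for exponential survival and the critical value of the infinite graph are both asymptotic to the inverse of the mean degree.
\end{abstract}

\section{Introduction}

This paper concerns the contact process on the random geometric graph $G(n,R,g)$ in dimension $d\geq 2$. The vertices of this graph are the points of a Poisson process of intensity $g=g_n$ in $\Lambda_n=[0,n^{1/d}]^d$, and two of them are neighbours when their Euclidean distance is at most $R$. The intensity always satisfies
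\begin{equation}\label{cdg}
0<b\leq g\leq B<\infty
\end{equation}
for two constants $b$ and $B$.

In the contact process with infection rate $\lambda>0$, each infected vertex recovers at rate $1$ and infects each of its neighbours at rate $\lambda$; see \cite{L}. On a finite graph the infection eventually disappears. We write $\tau_n$ for the time at which this happens on $G(n,R,g)$, when all vertices are infected at time $0$.

After first bounds by Ganesan \cite{G} in the plane, Can \cite{C} proved that w.h.p.\ $\log\tau_n=\Theta(n\log(\lambda R^d))$, and that $\tau_n$ divided by its mean is asymptotically exponential, provided that $n\geq R^d\geq K/(\lambda\wedge1)$ for a large constant $K$. For $g\equiv1$ and a fixed supercritical radius, Schapira and Valesin \cite{SV2} showed that $n^{-1}\log\tau_n$ has a limit. Their limit is not explicit, and they need $\lambda$ to exceed the critical value $\lambda_c(\Z)$ of the line, whereas for large $R$ the transition takes place at rates of order $R^{-d}$.

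Our main result identifies the constant in Can's theorem and holds down to the threshold. Let $v_d$ be the volume of the unit ball, and set
\[
a=\lambda v_dR^d,\qquad
\Phi(x)=\begin{cases}\log x-1+1/x&\text{if }x\geq1,\\ 0&\text{if }0\leq x\leq 1.\end{cases}
\]
We call $g$ \emph{slowly varying} if, for every fixed $K$,
\begin{equation}\label{sv}
\iint_{x,y\in\Lambda_n,\ \|x-y\|\leq KR}|g(x)-g(y)|\,dx\,dy=o(nR^d).
\end{equation}
Since translations are continuous in $L^1$, this holds when $R^d=o(n)$ and $g(x)=f(x/n^{1/d})$ for any bounded measurable $f$. Below, $\bE$ is the expectation for the contact process on a given graph.

\begin{theo}\label{main}
Let $d\geq2$, let $g$ satisfy \eqref{cdg}, let $R=R(n)\to\infty$ with $R^d\leq n$, and let $\lambda=\lambda(n)>0$.
\begin{itemize}
\item[(i)] If $a\to\infty$, then
\[
\frac{\log\tau_n}{(\log a)\int_{\Lambda_n}g}\longrightarrow1\quad\text{in probability.}
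\]
\item[(ii)] If $a$ is bounded, $R^d=o(n)$ and $g$ is slowly varying, then
\[
\frac{\log\tau_n-I_n}{n}\longrightarrow0\quad\text{in probability,}\qquad\text{where } I_n=\int_{\Lambda_n}g(x)\,\Phi\big(ag(x)\big)\,dx.
\]
\item[(iii)] In case (i), and in case (ii) when $\liminf I_n/n>0$, the ratio $\tau_n/\bE\tau_n$ converges in law to an exponential variable $\kE(1)$ of mean one.
\end{itemize}
\end{theo}

For $g\equiv1$, the extinction time is therefore exponential if $a$ tends to a finite limit larger than $1$, and subexponential if the limit is at most $1$. The function $\Phi$ is the rate on the complete graph \cite{AD}, and Cator and Don \cite{CD} obtained it as a lower bound on Erd\H{o}s--R\'enyi graphs of diverging degree. Their argument uses that every macroscopic set has a large edge boundary, which fails here. For related spatial models, Meerson and Sasorov \cite{MeS} predicted by a WKB computation that the rate is the one-site rate times the volume.

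We turn to $g\equiv1$ and a fixed radius $R>R_c$, where $R_c$ is the percolation threshold. Let $\lambda_c(R)$ be the supremum of the rates at which, on the infinite graph in $\mathbb R^d$, the process started from any finite set dies out a.s. M\'enard and Singh \cite{MS} proved that $\lambda_c(R)>0$. Can (see the discussion in \cite{C}) showed that $\lambda_c(R)=\Theta(R^{-d})$, and so obtained exponential survival for $\lambda>C\lambda_c(R)$ with a large constant $C$.

\begin{theo}\label{fixed}
Let $d\geq2$, $g\equiv1$ and $R>R_c$.
\begin{itemize}
\item[(i)] For every $\lambda>0$, $n^{-1}\log\tau_n$ converges in probability to a constant $\gamma(\lambda,R)\in[0,\infty)$. If $\gamma(\lambda,R)=0$, then $\log\tau_n\leq n^{1-1/(5d)}$ w.h.p. If $\gamma(\lambda,R)>0$, then $\tau_n/\bE\tau_n$ converges in law to $\kE(1)$, and the process on the infinite graph survives with positive probability.
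\item[(ii)] For every $a>0$, $\gamma\big(a/(v_dR^d),R\big)\to\Phi(a)$ as $R\to\infty$.
\item[(iii)] Let $\lambda_*(R)=\inf\{\lambda:\gamma(\lambda,R)>0\}$. Then $\lambda_c(R)\leq\lambda_*(R)$ and
\[
\lim_{R\to\infty}v_dR^d\lambda_c(R)=\lim_{R\to\infty}v_dR^d\lambda_*(R)=1.
\]
\end{itemize}
\end{theo}

Part (i) removes the condition $\lambda>\lambda_c(\Z)$ from the convergence in \cite{SV2}. Part (iii) replaces the constant $C$ above by $1+o(1)$; for the spread-out process on $\Z^d$, the corresponding asymptotics of the critical value are due to Bramson, Durrett and Swindle \cite{BDSw}. We expect that $\lambda_*(R)=\lambda_c(R)$ for each $R>R_c$, but we do not prove this; see Section \ref{open}.

Let us describe the proofs. On any connected graph and for any $\lambda$, a surviving process couples with the fully infected one in a time that is exponential only in the diameter. It follows that mean extinction times are almost supermultiplicative. Schapira and Valesin \cite{SV1} proved such statements for $\lambda>\lambda_c(\Z)$ by one-dimensional methods. We use instead the classical bound on the sum of squared influences, in the spirit of \cite{AKN}. A multiscale argument, as in \cite{M2,SV2}, then reduces the lower bound to cubes of side comparable to $R$, where we have an explicit Lyapunov function. For the upper bound we average the harmonic equation of a killed process over random initial sets. The lower bound on $\lambda_c(R)$ comes from a multiscale analysis of the type introduced by Klein \cite{K}.

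Section 2 contains the estimates on arbitrary graphs. Section 3 glues cubes together, and Section 4 treats a single cube. The two theorems are proved in Sections 5 and 6. Section 7 discusses the model with a fixed number of points and the remaining question.

We write $\bP,\bE$ for the contact process on a given graph and $\pp,\E$ when the graph is also averaged. The number of vertices of $G$ is $|G|$, the subgraph induced by the vertices in a set $Q$ is $G[Q]$, and $\bar\lambda=\lambda\wedge1$. The \emph{extent} of a set of points is its diameter in the supremum norm. The constants $c,C$ are positive and may change from line to line, and w.h.p.\ means with probability tending to one.

\section{Preliminaries}

We use the graphical construction, with recovery marks at rate $1$ and arrows at rate $\lambda$, and write $\xi^A_t$ for the process started from $A$. Monotonicity, self-duality and Harris' inequality can be found in \cite{L}. For a finite graph $G=(V,E)$, let $\tau_G$ be the extinction time of $\xi^V$, and put
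\[
X(G)=\log\bE\tau_G\geq0,\qquad X(\varnothing)=0.
\]
Restarting from $V$ at the multiples of $t$ gives
\begin{equation}\label{short}
\bP(\tau_G\leq t)\leq t/\bE\tau_G,
\end{equation}
see \cite[Lemma 4.5]{MMVY}. With Markov's inequality, this yields $\bP(|\log\tau_G-X(G)|>s)\leq2e^{-s}$. It therefore suffices to prove our estimates on $\log\tau_n$ for $X(G(n,R,g))$.

On the complete graph $K_N$, the number of infected vertices is a birth and death chain. Keeping the last term in the formula for its mean absorption time from state $1$, we get
\begin{equation}\label{clique}
\bE\tau_{K_N}\geq\lambda^{N-1}(N-1)!/N.
\end{equation}

\subsection{An upper bound on arbitrary graphs}

Let $e(U,U')$ be the number of edges between two disjoint vertex sets.

\begin{lem}\label{upper}
Let $G=(V,E)$ be a finite graph and $h>0$. Let $V_1,\dots,V_m$ be disjoint non-empty sets of vertices such that all degrees in $G[V_i]$ are at most $a_i/\lambda$, and put $h_i=h+\lambda e(V_i,V\setminus V_i)/|V_i|$. Then
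\[
X(G)\leq\log\frac1h+\sum_{i=1}^m|V_i|\Big(\Phi(a_i)+\sqrt{h_i}+2(\lambda a_i)^{1/4}\Big)+\sum_{v\notin\bigcup V_i}\log(1+h+\lambda\deg v).
\]
In particular, taking $m=0$ and $h=1$,
\begin{equation}\label{crude}
X(G)\leq\sum_{v\in V}\log(2+\lambda\deg v).
\end{equation}
\end{lem}

\begin{proof}
Partition $V$ into the sets $V_i$ and singletons. For a part $U$ and $v\in U$, let $\kappa_v=h+\lambda e(\{v\},V\setminus U)$. For $A\subset U$, put $\kappa(A)=\sum_{v\in A}\kappa_v$ and
\[
q_U(A)=\bE\exp\Big(-\int_0^\infty\kappa(\xi^A_t)\,dt\Big),
\]
where the process runs on $G[U]$. The processes on the different parts are independent. If no arrow goes from an infected vertex to another part, their union is the process on $G$. Hence, by \eqref{short},
\[
\prod_Uq_U(U)\leq\bE e^{-h\tau_G}=\int_0^\infty he^{-ht}\,\bP(\tau_G\leq t)\,dt\leq\frac1{h\,\bE\tau_G}.
\]
For a singleton, $q_{\{v\}}(\{v\})=(1+h+\lambda\deg v)^{-1}$. It remains to bound $q=q_U$ from below for $U=V_i$. Let $N=|U|$.

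Put $r_v=q(A\setminus\{v\})/q(A\cup\{v\})\geq1$, and let $n_v$ be the number of neighbours of $v$ in $A$. If $\kL$ is the generator, then $\kL q=\kappa q$, which reads
\[
\sum_{v\in A}(r_v-1)=\lambda\sum_{v\in U\setminus A}n_v(1-1/r_v)+\kappa(A).
\]
Let $A$ contain each vertex of $U$ independently with probability $s\in(0,1)$, and write $\langle\cdot\rangle$ for the average over $A$. The pair $(r_v,n_v)$ is independent of $\{v\in A\}$. If $v$ has degree $d_v$ in $G[U]$, then $n_v$ is binomial, so
\[
\langle n_v(1-1/r_v)\rangle\leq sd_v\langle1-1/r_v\rangle+\sqrt{sd_v}.
\]
Let $x=N^{-1}\sum_v\langle r_v\rangle$. We average the equation, divide it by $sN$ and use Jensen's inequality, to get
\[
x-1\leq\alpha(1-1/x)+\eta,\qquad\text{with }\alpha=(1-s)a_i,\quad\eta=h_i+\sqrt{\lambda a_i/s}.
\]
Equivalently, $(x-1)(x-\alpha)\leq\eta x$. If $y=x/(\alpha\vee1)$ exceeds $1$, this gives $(y-1)^2\leq\eta y$, and so $\log y\leq(y-1)/\sqrt y\leq\sqrt\eta$. In all cases,
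\[
\frac{d}{ds}\langle-\log q(A)\rangle=\sum_v\langle\log r_v\rangle\leq N\log x\leq N\Big(\log_+\big((1-s)a_i\big)+\sqrt{h_i}+(\lambda a_i/s)^{1/4}\Big).
\]
We integrate over $(0,1)$, using $q(\varnothing)=1$ and $\int_0^1\log_+((1-s)a_i)\,ds=\Phi(a_i)$.
\end{proof}

\subsection{Coupling and supermultiplicativity}

For a connected graph $G$ with $N$ vertices, let $D$ be the maximum of $1$ and its graph diameter, and define
\[
T(G)=D\big\lceil4N^6(12/\bar\lambda)^D\big\rceil,\qquad\Delta(G)=D\log(12/\bar\lambda)+\log N+\log\log(3+\lambda).
\]
Note that $\log T(G)\leq C\Delta(G)$ for a universal constant $C$.

\begin{lem}\label{couple}
For every $\lambda>0$, $A\subset V$, integer $k\geq1$ and $t\geq kT(G)$,
\[
\bP(\xi^A_t\neq\varnothing,\ \xi^A_t\neq\xi^V_t)\leq e^{-k}.
\]
\end{lem}

\begin{proof}
The event decreases in $t$. By the Markov property and monotonicity, it suffices to treat $k=1$ and $t=T=T(G)$. Cut $[0,T]$ into $m=T/D$ windows of length $D$. Fix $u,v,y\in V$, and let $E_j$ be the event that there is an infection path from $(u,(j-1)D)$ to $(v,jD)$. In one unit of time, a path crosses a given edge, or stays in place, with probability at least $e^{-2}(1-e^{-\lambda})\geq\bar\lambda/12$. Thus $p=\bP(E_j)\geq p_0:=(\bar\lambda/12)^D$.

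Let $F=\mathbf 1\{y\in\xi^A_T\}$ and $A_j=\xi^A_{(j-1)D}$, and let $\hat A_j$ be the set of $z$ with a path from $(z,jD)$ to $(y,T)$. Put
\[
\pi_j(u,v)=\bP(u\in A_j,\ v\in\hat A_j,\ F=0).
\]
Condition on the marks and arrows outside the $j$-th window; they are independent of $E_j$. By Harris' inequality, the conditional covariance of $F$ and $\mathbf 1_{E_j}$ is non-negative. If $u\in A_j$ and $v\in\hat A_j$, then $E_j$ implies $F=1$, and this covariance is $p$ times the conditional probability of $\{F=0\}$. Therefore $\mathrm{Cov}(F,\mathbf 1_{E_j})\geq p\,\pi_j(u,v)$. The events $E_j$ are independent, so Bessel's inequality gives
\[
\sum_j\big(p\,\pi_j(u,v)\big)^2\leq p(1-p)\mathrm{Var}(F)\leq p/4.
\]
By the Cauchy--Schwarz inequality, $\sum_j\pi_j(u,v)\leq\sqrt{m/(4p_0)}$.

If $\xi^A_T\neq\varnothing$ and $y\in\xi^V_T\setminus\xi^A_T$, then $F=0$ and all the sets $A_j,\hat A_j$ are non-empty. This event thus has probability at most $m^{-1}\sum_{u,v,j}\pi_j(u,v)\leq N^2/\sqrt{4mp_0}$. The sum over $y$ is at most $1/4$.
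\end{proof}

\begin{prop}\label{glue}
\begin{itemize}
\item[(i)] There is a universal constant $C$ such that, if $G_1,\dots,G_m$ are vertex-disjoint subgraphs of a finite connected graph $G$, then
\[
X(G)\geq\sum_{i=1}^mX(G_i)-Cm\Delta(G).
\]
\item[(ii)] If $(G_n)$ are finite connected graphs with $X(G_n)-\log T(G_n)\to\infty$, then $\tau_{G_n}/\bE\tau_{G_n}$ converges in law to $\kE(1)$. The rate $\lambda$ may depend on $n$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\tau=\tau_G$ and $S=kT(G)$. For all $s\geq0$,
\begin{equation}\label{hazard}
\bP(s<\tau\leq s+S)\leq e^{-k}+\bP(\tau\leq2S).
\end{equation}
This is clear for $s\leq S$. For $s>S$, start a second process from $V$ at time $s-S$. On the event in question, either the two processes differ at time $s$ while the first is alive, or the second dies within time $2S$. So \eqref{hazard} follows from Lemma \ref{couple}.

For (i), let $\Sigma=\sum_iX(G_i)$ and $k=\lceil1+\Sigma\rceil$. By independence and \eqref{short}, $\bP(\tau\leq2S)\leq(2S)^me^{-\Sigma}$. So the right side of \eqref{hazard} is at most $\beta=2(2S)^me^{-\Sigma}$, and $\bP(\tau\leq j)\leq j\beta$ for all integers $j$. Since also $\bE\tau\geq1$, we get $\bE\tau\geq1/(8\beta)$. Finally, $\Sigma\leq N\log(2+\lambda N)$ by \eqref{crude}, so $\log S\leq C\Delta(G)$.

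For (ii) we follow Mountford \cite{M1}. Choose $k\to\infty$ with $S=o(\bE\tau)$. For $t\geq S$, Lemma \ref{couple}, \eqref{hazard} and \eqref{short} give
\[
0\leq\bP(\tau>s)\bP(\tau>t)-\bP(\tau>s+t)\leq2e^{-k}+2S/\bE\tau.
\]
Thus every limit law of $\tau/\bE\tau$ is memoryless. It has mean one, because $\bP(\tau>2j\,\bE\tau)\leq2^{-j}$ gives uniform integrability.
\end{proof}

\section{Gluing of cubes}

From now on we measure lengths in units of $R$. The graph $G$ then has connection radius $1$ and intensity $R^dg$ in $\Lambda=[0,L]^d$, where $L=n^{1/d}/R$ and we keep the letter $g$ for the rescaled function. For a cube $Q$ we write $X(Q)=X(G[Q])$. This section covers two settings:
\begin{itemize}
\item[(A)] $R$ exceeds a large constant, and $\lambda R^d\geq c_0$ for some constant $c_0>0$;
\item[(B)] $g\equiv1$, and $R>R_c$ and $\lambda$ are fixed.
\end{itemize}
Constants may depend on $d,b,B,c_0$ in (A), and on $d,R,\lambda$ in (B). The natural size of $X$ per unit volume is
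\[
\omega=R^d\log(2+\lambda R^d).
\]
In both settings,
\begin{equation}\label{logs}
\log(12/\bar\lambda)+\log\log(3+\lambda)+|\log R|\leq C\omega,
\end{equation}
and in (A) the left side is $o(\omega)$ as $R\to\infty$.

Let $Y(Q)=\sum_{v\in Q}\log(2+\lambda\deg v)$, so that $X(Q)\leq Y(Q)$ by \eqref{crude}. For a unit cube, $Y(Q)\leq N\log(2+\lambda R^d)+N\log(1+N/R^d)$, where $N$ counts the points in the concentric cube of side $3$. Hence, for a cube of side $s\geq1$,
\begin{equation}\label{moment}
(\E Y(Q)^2)^{1/2}\leq C\omega s^d.
\end{equation}
This bound needs no lower bound on $\lambda$. For $1\leq\rho\leq s$, let $Z(Q,\rho)$ be the maximum of $X(H)$ over the subgraphs $H$ of $G[Q]$ of extent at most $\rho$. Each such $H$ lies in one of $C(s/\rho)^d$ fixed cubes of side $2\rho$. Bounding the maximum by the root of the sum of squares, we get
\begin{equation}\label{small}
\E Z(Q,\rho)\leq C\omega(s\rho)^{d/2}.
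\end{equation}

For a cube $Q$ of side $s$, put $\rho=s^{1/(4d)}$. Let $\kU(Q)$ be the event that $|G[Q]|\leq R^ds^{2d}$, that $G[Q]$ has a component $\kC(Q)$ of extent at least $s/2$ and graph diameter at most $s^{5/4}$, and that all other components have extent at most $\rho$.

\begin{lem}\label{giant}
There is a constant $s_0$ such that $\pp(\kU(Q))\geq1-Cs^{-2}$ for $s\geq s_0$.
\end{lem}

\begin{proof}
The bound on $|G[Q]|$ follows from Markov's inequality. Call a cube $Q'$ of side $r$ \emph{nice} if $G[Q']$ has a component coming within distance $2$ of every face, which we call crossing, and all its other components have extent less than $r/8$. We claim that $Q'$ is nice with probability at least $1-e^{-cr}$ for large $r$.

In setting (B), this is \cite[Proposition 10.13]{P}. In setting (A), cut $Q'$ into equal blocks of side in $[1,2]$, and each block into $(8d)^d$ equal cells. Call a block full if all its cells are occupied. Blocks are full independently, with probability at least $1-Ce^{-cR^d}$. We use the standard Peierls estimate for site percolation with parameter close to $1$ (see \cite{DP} for the connectivity of boundaries): with probability at least $1-e^{-cr}$, some cluster of full blocks meets all faces, and its complement contains no $*$-connected set of diameter $r/20$ or more. The points of this cluster lie in one component of $G[Q']$. Any other component occupies a $*$-connected set of blocks in the complement. This proves the claim.

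Choose $r\in[\rho/2,\rho]$ with $4s/r$ an integer, and consider the subcubes of $Q$ of side $r$ with corners on the grid of mesh $r/4$. They are all nice with probability at least $1-Cs^de^{-c\rho}$. Suppose that they are. If two of them differ by one step of the grid, the crossing component of one contains a path of extent at least $r/8$ in the other. So the two crossing components meet, and all of them lie in one component $\kC(Q)$.

Let $x$ belong to a component of extent larger than $\rho$. A path from $x$, stopped on reaching distance $r/8$, lies in one subcube, so $x$ belongs to the crossing component of that subcube. Finally, a geodesic has at most two vertices in any set of diameter $1$, so each crossing component has graph diameter at most $Cr^d$. Hence $\kC(Q)$ has graph diameter at most $Csr^{d-1}\leq s^{5/4}$.
\end{proof}

By \eqref{logs}, on $\kU(Q)$ we have
\begin{equation}\label{delta}
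\log|G[Q]|\leq C\omega\log s,\qquad\Delta(\kC(Q))\leq C\omega s^{5/4}.
\end{equation}
The mean extinction time of a graph is at most the sum of those of its components. So \eqref{small} and Markov's inequality show that, with probability at least $1-Cs^{-1/4}$,
\begin{equation}\label{rest}
\kU(Q)\text{ holds and }X\big(G[Q]\setminus\kC(Q)\big)\leq\omega s^{d-1/2}.
\end{equation}

\begin{lem}\label{step}
Let $Q$ have side $s\geq s_0$, and let $Q_1,\dots,Q_m\subset Q$ be disjoint cubes of side $\ell\geq s^{3/4}/2$. Then
\[
\E\Big(\sum_{i=1}^mX(Q_i)-X(Q)\Big)_+\leq C\omega s^{d-1/4}.
\]
\end{lem}

\begin{proof}
Since $\sum_iX(Q_i)\leq Y(Q)$, the complement of $\kU(Q)$ contributes at most $C\omega s^{d-1}$, by \eqref{moment} and Lemma \ref{giant}. On $\kU(Q)$, discard the empty cubes and let $H_i$ be a component of $G[Q_i]$ that maximises $X$. Then $X(Q_i)\leq X(H_i)+\log|G[Q]|$. Either $H_i\subset\kC(Q)$, or $X(H_i)\leq Z(Q_i,\rho)$. Proposition \ref{glue}(i), applied in $\kC(Q)$, and \eqref{delta} give
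\[
\sum_iX(Q_i)-X(Q)\leq Cm\omega s^{5/4}+\sum_iZ(Q_i,\rho).
\]
We have $m\leq(s/\ell)^d\leq Cs^{d/4}$, and $5/4+d/4\leq d-1/4$ because $d\geq2$. By \eqref{small}, the last sum has mean at most $C\omega s^d(\rho/\ell)^{d/2}\leq C\omega s^{d-1/2}$.
\end{proof}

Let $K\geq s_0$ and $L\geq K^2$. Choose $j$ such that $\ell=2^jK\in(L^{3/4}/2,L^{3/4}]$. Pack $\lfloor L/\ell\rfloor^d$ cubes of side $\ell$ into $\Lambda$ and cut them into cubes of side $K$. We call the resulting family $\kQ_K$. It covers all of $\Lambda$ except a fraction $O(L^{-1/4})$.

\begin{prop}\label{multi}
With $C$ independent of $K$ and $L$,
\[
\E\Big(\sum_{Q\in\kQ_K}X(Q)-X(\Lambda)\Big)_+\leq C\omega L^dK^{-1/4}.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{step} to $\Lambda$ and the cubes of side $\ell$. Then apply it to each dyadic cube of side $2^iK$, $1\leq i\leq j$, and its $2^d$ children. The errors add up to at most $C\omega L^d\big(L^{-1/4}+\sum_i(2^iK)^{-1/4}\big)$.
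\end{proof}

\begin{lem}\label{law}
Consider setting (A) with $R\to\infty$, or setting (B). If $X(\Lambda)\geq c\,\omega L^d$ w.h.p.\ for some $c>0$, then $\tau_n/\bE\tau_n$ converges in law to $\kE(1)$.
\end{lem}

\begin{proof}
Passing to subsequences, we may assume that $L\to\infty$ or that $L$ is bounded. In the first case, \eqref{rest} shows that w.h.p.\ the mean extinction time outside $\kC(\Lambda)$ is negligible compared with that of $\kC(\Lambda)$. Proposition \ref{glue}(ii) applies to $\kC(\Lambda)$, by \eqref{delta} and since $5/4<d$. In the second case we are in setting (A). Then w.h.p.\ $G$ is connected, has bounded graph diameter and has $O(R^d)$ vertices. Thus $\Delta(G)=o(\omega)$, and Proposition \ref{glue}(ii) applies to $G$.
\end{proof}

\section{Contact process on a cube}

Let $K$ and $M\geq2\sqrt d$ be integers. Cut a cube $Q$ of side $K$ into cells of side $1/M$, indexed by $z\in\Gamma=\{1,\dots,KM\}^d$. Put
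\[
\kS_M=\{y\in\Z^d:\|y\|\leq M-\sqrt d\}.
\]
We write $z\sim z'$ if $z'-z\in\kS_M$. In that case any two distinct points of the cells $z$ and $z'$ are neighbours. Note that $|\kS_M|/M^d\to v_d$ as $M\to\infty$.

\begin{lem}\label{cube}
Let $A>1$ and $\eps>0$. There is $K_0$ such that, for all $K\geq K_0$ and $M\geq2\sqrt d$, the following holds when $N$ is large enough. If every cell contains at least $N$ points and $\lambda N|\kS_M|\geq\alpha$ for some $\alpha\in[0,A]$, then
\[
X(Q)\geq(\Phi(\alpha)-\eps)N|\Gamma|.
\]
\end{lem}

\begin{proof}
As $\Phi$ is Lipschitz, it suffices to treat finitely many values of $\alpha$, and so a single one with $\Phi(\alpha)>\eps$. By monotonicity we may assume that $\lambda N|\kS_M|=\alpha$ and that each cell has exactly $N$ points. Choose $\alpha'\in(1,\alpha)$ with $\Phi(\alpha')\geq\Phi(\alpha)-\eps/2$. For a function $u$ on $\Gamma$, extended by zero, put $(Ju)_z=|\kS_M|^{-1}\sum_{y\in\kS_M}u_{z+y}$.

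We first build a density profile that tapers off at the boundary. Let $W=\sqrt K$ and
\[
\chi(j)=\Big(\min\Big\{1,\frac j{WM},\frac{KM+1-j}{WM}\Big\}\Big)_+,\qquad\theta_z=\Big(1-\frac1{\alpha'}\Big)\prod_{i=1}^d\chi(z_i).
\]
For large $K$ and $|y|\leq M$, we have $\frac12(\chi(j+y)+\chi(j-y))\geq(1-2/W)\chi(j)$. Indeed, either $\chi$ is convex on $[j-M,j+M]$, or $\chi(j)\geq1-1/W$ and $\chi$ differs from $\chi(j)$ by at most $1/W$ on this interval. Since $\kS_M$ is invariant under changes of sign of the coordinates, $J\theta\geq(1-2/W)^d\theta$ on $\Gamma$. We take $K_0$ so large that
\[
\delta:=\alpha(1-2/W)^d-\alpha'>0\qquad\text{and}\qquad2d\,\Phi(\alpha)/W\leq\eps/4.
\]

For a configuration with $k_z=Nu_z$ infected points in cell $z$, define
\[
f=\prod_{z\in\Gamma}\ \prod_{j=0}^{k_z-1}\min\Big\{1,\frac{1-\theta_z}{1-j/N}\Big\}.
\]
An infection in cell $z$ occurs at rate at least $N\alpha(1-u_z)(Ju)_z$, and it multiplies $f$ by $1-(\theta_z-u_z)_+/(1-u_z)$. A recovery occurs at rate $Nu_z$, and it multiplies $f$ by $1+(\theta_z-u_z+1/N)_+/(1-\theta_z)$. As $1/(1-\theta_z)\leq\alpha'$, the generator satisfies
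\begin{equation}\label{drift}
\frac{\kL f}f\leq\alpha'\sum_zu_z-NH(u),\qquad H(u)=\sum_z(\theta_z-u_z)_+\big(\alpha(Ju)_z-\alpha'u_z\big).
\end{equation}
With $\sigma_z=u_z/\theta_z$, we have
\[
\alpha(Ju)_z-\alpha'u_z\geq\frac\alpha{|\kS_M|}\sum_{z'\in\Gamma,\,z'\sim z}\theta_{z'}(\sigma_{z'}-\sigma_z)+\delta u_z.
\]
Symmetrising over the ordered pairs $z\sim z'$, we obtain
\[
H(u)\geq\delta\sum_zu_z(\theta_z-u_z)_++\frac\alpha{2|\kS_M|}\sum_{z\sim z'}\theta_z\theta_{z'}\big[(1-\sigma_z)_+-(1-\sigma_{z'})_+\big](\sigma_{z'}-\sigma_z).
\]
All terms on the right are non-negative. The first sum vanishes only if each $u_z$ is zero or at least $\theta_z$. The second sum is then positive if both cases occur, because $\Gamma$ is connected. So $H(u)>0$ unless $u\equiv0$ or $u\geq\theta$ everywhere.

For a small $\eta>0$, let $\kT=\{u\in[0,1]^\Gamma:u_z>(1-\eta)\theta_z\text{ for all }z\}$. Outside $\kT$ we have $H(u)\geq c\sum_zu_z$, with $c$ independent of $N$. This follows from the first sum near $u=0$, and from compactness elsewhere. By \eqref{drift}, $\kL f\leq0$ outside $\kT$ when $N$ is large. If $f^*$ is the maximum of $f$ on $\kT$, it follows that $\kL f\leq\alpha'|\Gamma|f^*$ everywhere. The full configuration is in $\kT$ and $f(\varnothing)=1$, so
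\[
\bP(\tau_{G[Q]}\leq t)\leq\bE f(\xi_t)\leq(1+\alpha'|\Gamma|t)f^*.
\]

Comparing sums with integrals gives
\[
-\log f^*\geq N\sum_z\int_0^{(1-\eta)\theta_z}\log\frac{1-x}{1-\theta_z}\,dx.
\]
All but a fraction $2d/W$ of the cells have $\theta_z=1-1/\alpha'$, and for these the integral tends to $\Phi(\alpha')$ as $\eta\to0$. For small $\eta$ we thus have $-\log f^*\geq(\Phi(\alpha)-0.9\,\eps)N|\Gamma|$. Taking $t=(4\alpha'|\Gamma|f^*)^{-1}$, we get $\bE\tau_{G[Q]}\geq t/2$, which proves the lemma for large $N$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of (i)}

Let $N$ and $\bar d$ be the number of vertices and the average degree of $G$. Then $N/\int_{\Lambda_n}g\to1$ in probability, and $\bar d/R^d$ is tight. By \eqref{crude} and Jensen's inequality, $X(\Lambda)\leq N\log(2+\lambda\bar d)$. This gives the upper bound.

For the lower bound we are in setting (A), with $\omega\sim R^d\log a$. Let $Q$ be a cube whose side lies in $[1,K]$, with $K$ fixed. Cut it into a bounded number of equal cells of side at most $1/(2\sqrt d)$. Each cell spans a complete graph, and touching cells are completely joined. W.h.p.\ the number of points in each cell is $1+o(1)$ times its mean, which is of order $R^d$. Then $G[Q]$ is connected and $\Delta(G[Q])=o(\omega)$. By \eqref{clique}, Stirling's formula and Proposition \ref{glue}(i), w.h.p.\ $X(Q)\geq(1-o(1))(\log a)R^d\int_Qg$. Since $X\geq0$, we have uniformly in $Q$
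\[
\E\Big((\log a)R^d\int_Qg-X(Q)\Big)_+=o(\omega).
\]
We may assume that $L$ is bounded or tends to infinity. In the first case, take $Q=\Lambda$. In the second, sum over $\kQ_K$, apply Proposition \ref{multi}, and let $n\to\infty$ and then $K\to\infty$. \qed

\subsection{Proof of (ii)}

Here $L\to\infty$, $\lambda\to0$ and $\omega=\Theta(R^d)$. Fix a small $\eps>0$. Choose $M$ so large that
\[
(1-\eps)|\kS_M|\geq(1-2\eps)v_dM^d,\qquad(1+\eps)(M+\sqrt d)^d\leq(1+2\eps)M^d,
\]
and let $K$ be a large integer. For $Q\in\kQ_K$, let $g_Q$ be the average of $g$ on $Q$. Call $Q$ \emph{regular} if the number of points in each of its cells of side $1/M$ lies between $(1-\eps)g_QR^dM^{-d}$ and $(1+\eps)g_QR^dM^{-d}$.

By \eqref{sv}, $\sum_Q\int_Q|g-g_Q|=o(L^d)$. So, in all but $o(L^d)$ cubes, the average of $g$ on every cell is within $\eps g_Q/2$ of $g_Q$. Such a cube is regular with probability tending to one, uniformly. Using also that $\Phi$ is Lipschitz, we get
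\begin{equation}\label{regular}
\sum_{Q\in\kQ_K}\pp(Q\text{ is not regular})=o(L^d),\qquad I_n=(KR)^d\sum_{Q\in\kQ_K}g_Q\Phi(ag_Q)+o(n).
\end{equation}

For the lower bound we may assume that $aB\geq1$, since otherwise $I_n=0$. We are then in setting (A). In a regular cube, Lemma \ref{cube} applies with $N=\lceil(1-\eps)g_QR^dM^{-d}\rceil$ and $\alpha=(1-2\eps)ag_Q$. It gives $X(Q)\geq(KR)^d(g_Q\Phi(ag_Q)-C\eps)$. By \eqref{regular} and Proposition \ref{multi},
\[
\E(I_n-X(\Lambda))_+\leq Cn(\eps+K^{-1/4})+o(n).
\]

For the upper bound, apply Lemma \ref{upper} with $h=1/n$, taking for the $V_i$ the vertex sets of the regular cubes. The cells meeting a unit ball lie in a ball of radius $1+\sqrt d/M$. Hence, for a regular cube $Q$, we can take $a_i=(1+2\eps)ag_Q$. The terms of the lemma are bounded as follows.
\begin{itemize}
\item By \eqref{regular}, $\sum_i|V_i|\Phi(a_i)\leq I_n+C\eps n+o(n)$.
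\item As $\lambda\to0$, we have $\sum_i|V_i|(\lambda a_i)^{1/4}=o(n)$.
\item The expected number of edges leaving the cubes of $\kQ_K$ is at most $CnR^d/K$. So $\E\sum_i|V_i|h_i\leq C+Cn/K$, and the Cauchy--Schwarz inequality gives $\E\sum_i|V_i|\sqrt{h_i}\leq CnK^{-1/2}+o(n)$.
\item The sum over the remaining vertices has mean $o(n)$, by \eqref{moment}, \eqref{regular} and the Cauchy--Schwarz inequality.
\end{itemize}
Therefore $\E(X(\Lambda)-I_n)_+\leq Cn(\eps+K^{-1/2})+o(n)$. We let $n\to\infty$, then $K\to\infty$, and finally $\eps\to0$. \qed

\subsection{Proof of (iii)}

In both cases we are in setting (A) for large $n$, and we have shown that $X(\Lambda)\geq c\,\omega L^d$ w.h.p. So Lemma \ref{law} applies. \qed

\section{Proof of Theorem \ref{fixed}}

\subsection{Proof of (i)}

We are in setting (B), where $\omega$ is a constant. Put
\[
x(s)=s^{-d}\,\E X([0,s]^d),\qquad\bar x=\limsup_{s\to\infty}x(s).
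\]
By \eqref{moment}, $\bar x$ is finite. The variables $X(Q)$, $Q\in\kQ_K$, are i.i.d. The law of large numbers and Proposition \ref{multi} give
\begin{equation}\label{criterion}
\limsup_{L\to\infty}\E\big(x(K)-L^{-d}X(\Lambda)\big)_+\leq CK^{-1/4}.
\end{equation}
Letting $K\to\infty$ with $x(K)\to\bar x$, we find that $\E(\bar x-L^{-d}X(\Lambda))_+\to0$. Since $\limsup L^{-d}\E X(\Lambda)=\bar x$, it follows that $L^{-d}X(\Lambda)\to\bar x$ in $L^1$. This proves the convergence, with $\gamma=\bar x/R^d$.

If $\bar x=0$, then \eqref{criterion} gives $x(K)\leq CK^{-1/4}$ for all $K\geq s_0$. Thus $\E X(\Lambda)\leq Cn^{1-1/(4d)}$, and we conclude by Markov's inequality. If $\bar x>0$, the exponential law follows from Lemma \ref{law}.

It remains to prove survival when $\bar x>0$. Let $Q$ have side $s$, and pack into it as many cubes $Q_i$ of side $s^{3/4}$ as possible. By Chebyshev's inequality and \eqref{moment}, $\sum_iX(Q_i)\geq\bar xs^d/2$ with probability at least $1-Cs^{-1/4}$. By Lemma \ref{step} and \eqref{rest}, with probability at least $1-Cs^{-1/4}$ the event $\kU(Q)$ holds and $X(\kC(Q))\geq\bar xs^d/8$.

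We apply this to the cubes of side $s_j=2^j$ centred at the origin, and write $\kC_j$ for their large components. Put $S_j=\exp(s_j^{3/2})$. By the Borel--Cantelli lemma and \eqref{delta}, a.s.\ for all large $j$,
\[
\kC_j\subset\kC_{j+1},\qquad X(\kC_j)\geq\bar xs_j^d/8,\qquad S_j\geq jT(\kC_j).
\]
Fix such a graph. Let $t_j=\sum_{i\leq j}S_i$, and let $\eta^j$ be the process on $\kC_j$ started from full occupancy at time $t_{j-1}$. By \eqref{short}, it is alive at time $t_{j+1}$, except with probability $(S_j+S_{j+1})e^{-X(\kC_j)}$. If it is alive, then so is the process on $\kC_{j+1}$ started from $\eta^j_{t_j}$ at time $t_j$. By Lemma \ref{couple}, the latter then equals $\eta^{j+1}$ at time $t_{j+1}$, except on an event of probability at most $e^{-j}$.

These probabilities are summable because $d>3/2$. So, for large $j_0$, with positive probability the process started from $\kC_{j_0}$ at time $t_{j_0-1}$ contains the non-empty set $\eta^j_{t_j}$ at time $t_j$ for all $j\geq j_0$. \qed

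\subsection{Proof of (ii)}

Let $R_j\to\infty$ and $\lambda_j=a/(v_dR_j^d)$. By (i), we can choose an increasing sequence $n_j\geq jR_j^d$ such that $n_j^{-1}\log\tau_{n_j}-\gamma(\lambda_j,R_j)\to0$ in probability. By Theorem \ref{main}(ii), $n_j^{-1}\log\tau_{n_j}\to\Phi(a)$ in probability. \qed

\subsection{Proof of (iii)}

Part (i) gives $\lambda_c(R)\leq\lambda_*(R)$, and part (ii) gives $\limsup v_dR^d\lambda_*(R)\leq1$. The next proposition completes the proof.

\begin{prop}
Let $\eps\in(0,1)$. If $R$ is large enough and $\lambda v_dR^d\leq1-\eps$, then on the infinite graph the process started from any finite set dies out a.s.
\end{prop}

\begin{proof}
The intensity is $\mu=R^d$, and $\lambda\leq1$. Let $\rB(x,r)$ be the closed ball in the supremum norm. For a finite set $U$ of vertices, let $\xi^{u,U}$ be the process on $G[U]$ started from $u$, and put
\[
\mathsf G_U(u,v)=\int_0^\infty\bP(v\in\xi^{u,U}_t)\,dt,\qquad\varphi(u,U)=\lambda\sum_{v\in U}\mathsf G_U(u,v)\,e(\{v\},U^c).
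\]
By self-duality, $\mathsf G_U$ is symmetric. The quantity $\varphi(u,U)$ is the expected number of arrows that leave $U$ from infected vertices; it is the analogue of the one used in \cite{DT}. Let $p(u)$ be the probability that the infection from $u$ ever reaches a given set disjoint from $U$. Splitting a path at its first exit from $U$ gives
\begin{equation}\label{simon}
p(u)\leq\varphi(u,U)\max\{p(v):v\notin U\text{ has a neighbour in }U\}.
\end{equation}

Let $\beta=2d+4$, $\ell_0=10\mu$ and $\ell_{k+1}=\ell_k^\beta$. Call a vertex $u$ \emph{$k$-good} if $\varphi(u,U)\leq1/e$ for some set of vertices $U$ with $u\in U\subset\rB(u,\ell_k)$, and \emph{$k$-bad} otherwise. This depends only on the points in $\rB(u,\ell_k+1)$. If $r\geq4\ell_k$ and all vertices in $\rB(v,r)$ are $k$-good, we can iterate \eqref{simon} $\lfloor r/(\ell_k+1)\rfloor$ times. We obtain
\begin{equation}\label{decay}
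\bP\big(\text{the infection from $v$ leaves }\rB(v,r)\big)\leq e^{-r/(2\ell_k)}.
\end{equation}
Let $p_k$ be the probability that a given cube of side $\ell_k$ contains a $k$-bad vertex. We claim that, for large $R$,
\begin{equation}\label{induction}
p_k\leq\ell_k^{-\nu}\quad\text{for all }k,\qquad\text{where }\nu=2d\beta+2.
\end{equation}
Given \eqref{induction}, the Borel--Cantelli lemma shows that a.s.\ $\rB(0,2\ell_k^2)$ contains no $k$-bad vertex for large $k$. By \eqref{decay}, the infection from any vertex then stays in a bounded set a.s., and so it dies out.

Consider first $k=0$. Except with probability $\mu(5\ell_0)^de^{-c\eps^2\mu}\leq\ell_0^{-\nu}$, all vertices within distance $2\ell_0$ of the cube have degree at most $(1+\eps/2)v_d\mu$, and so satisfy $\lambda\deg v\leq1-\eps/2$. Let $u$ be in the cube and let $U$ be the set of vertices in $\rB(u,\ell_0)$. A path needs at least $\ell_0$ arrows to leave $U$. Comparison with a branching random walk gives $\varphi(u,U)\leq\sum_{j\geq\ell_0}(1-\eps/2)^j\leq1/e$.

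Now assume \eqref{induction} for $k$, and write $\ell=\ell_k$, $\ell'=\ell_{k+1}$ and $m=2\beta$. Let $Q$ have side $\ell'$, and let $Q^+$ be the concentric cube of side $5\ell'$. Cover $Q^+$ by a grid of cubes of side $\ell$, and also by a grid of unit cubes. Except with probability
\[
\big((6\ell')^dp_k\big)^{m+1}+(6\ell')^de^{-\ell}\leq(\ell')^{-\nu},
\]
there are no $m+1$ cubes of the first grid at mutual distances larger than $3\ell$ that all contain $k$-bad vertices, and no unit cube has more than $\ell$ points. On this event, the $k$-bad vertices of $Q^+$ lie in $m$ balls of radius $5\ell$, and all degrees that appear below are at most $3^d\ell$. We show that every vertex $u\in Q$ is then $(k+1)$-good.

Let $U_0$ be the set of vertices in $\rB(u,\ell')$, so that $|U_0|\leq(3\ell')^d\ell$. We first bound the mean extinction time on $U_0$. Put $t=\exp(\ell^{2d+2})$. Call $v\in U_0$ \emph{near} if $\rB(v,\ell^2)$ contains a $k$-bad vertex. There are at most $C\ell^{2d+1}$ near vertices. Each of them recovers before time $1$, without having sent an arrow, with probability at least $\ell^{-2}$. If $v$ is not near, then \eqref{decay}, Markov's inequality and \eqref{crude} applied in $\rB(v,\ell^2)$ give
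\[
\bP(\xi^{v,U_0}_t\neq\varnothing)\leq e^{-\ell/2}+t^{-1}\exp(C\ell^{2d+1}\log\ell)\leq\frac1{2|U_0|}.
\]
By Harris' inequality, $\bP(\tau_{G[U_0]}\leq t)\geq\frac12\exp(-C\ell^{2d+1}\log\ell)\geq1/t$. Hence $\bE\tau_{G[U_0]}\leq t^2$, by \eqref{short}.

Let $W=\ell'/(2m+1)$. A ball of radius $5\ell$ meets at most two of the shells $\rB(u,iW)\setminus\rB(u,(i-1)W)$, $1\leq i\leq2m+1$. So one shell, say the $i$-th, contains no $k$-bad vertex. Let $U$ be the set of vertices in $\rB(u,(i-\frac12)W)$. If $v\in U$ has a neighbour outside $U$, then $\rB(v,W/3)$ lies in that shell, and in particular does not contain $u$. By \eqref{decay} and the strong Markov property,
\[
\mathsf G_U(u,v)=\mathsf G_U(v,u)\leq e^{-W/(6\ell)}\,\bE\tau_{G[U_0]}.
\]
Therefore
\[
\varphi(u,U)\leq3^d\ell\,|U_0|\exp\Big(2\ell^{2d+2}-\frac{\ell^{2d+3}}{6(2m+1)}\Big)\leq\frac1e.
\]
This proves \eqref{induction} for $k+1$.
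\end{proof}

\section{Some extensions}

\subsection{A fixed number of points}

In the model of \cite{G}, one places $n$ independent points in $[0,1]^d$ with a density $f$ and joins those at distance at most $r\leq1$. Let $\tau_n'$ be the extinction time on this graph.

\begin{prop}
Let $d\geq2$, let $f$ be measurable with $0<b\leq f\leq B$, and suppose that $nr^d\to\infty$. Put $a=\lambda v_dnr^d$. If $a\to\infty$, then $\log\tau_n'/(n\log a)\to1$ in probability. If $a\to a_\infty<\infty$ and $r\to0$, then
\[
\frac1n\log\tau_n'\longrightarrow\int_{[0,1]^d}f\,\Phi(a_\infty f)\quad\text{in probability.}
\]
\end{prop}

\begin{proof}
After rescaling, the graph can be coupled so that w.h.p.\ it lies between the two graphs $G(n,rn^{1/d},g_\pm)$, where $g_\pm(x)=(1\pm\eps)f(x/n^{1/d})$. We apply Theorem \ref{main} to both and let $\eps\to0$.
\end{proof}

\subsection{The threshold at a fixed radius}\label{open}

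Theorem \ref{fixed} shows that $\lambda_*(R)/\lambda_c(R)\to1$, and leaves open whether the two values are equal. The question is close to the conjecture of Bramson, Durrett and Schonmann \cite{BDSc} that, in a random environment in dimension $d\geq2$, survival implies linear growth; see \cite{GM}. By \eqref{criterion}, equality would follow if one could show that $K^{1/4}x(K)$ is unbounded for every $\lambda>\lambda_c(R)$.

\begin{thebibliography}{99}

\bibitem{AKN} M. Aizenman, H. Kesten and C. M. Newman, Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation, \emph{Comm. Math. Phys.} 111 (1987).

\bibitem{AD} H. Andersson and B. Djehiche, A threshold limit theorem for the stochastic logistic epidemic, \emph{J. Appl. Probab.} 35 (1998).

\bibitem{BDSc} M. Bramson, R. Durrett and R. H. Schonmann, The contact process in a random environment, \emph{Ann. Probab.} 19 (1991).

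\bibitem{BDSw} M. Bramson, R. Durrett and G. Swindle, Statistical mechanics of crabgrass, \emph{Ann. Probab.} 17 (1989).

\bibitem{C} V. H. Can, Super-exponential extinction time of the contact process on random geometric graphs, \emph{Combin. Probab. Comput.} 27 (2018), arXiv:1506.02373.

\bibitem{CD} E. Cator and H. Don, Explicit bounds for critical infection rates and expected extinction times of the contact process on finite random graphs, arXiv:1804.03753.

\bibitem{DP} J.-D. Deuschel and A. Pisztora, Surface order large deviations for high-density percolation, \emph{Probab. Theory Related Fields} 104 (1996).

\bibitem{DT} H. Duminil-Copin and V. Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, \emph{Comm. Math. Phys.} 343 (2016).

\bibitem{G} G. Ganesan, Infection spread in random geometric graphs, \emph{Adv. in Appl. Probab.} 47 (2015).

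\bibitem{GM} O. Garet and R. Marchand, Asymptotic shape for the contact process in random environment, \emph{Ann. Appl. Probab.} 22 (2012), arXiv:0910.1230.

\bibitem{K} A. Klein, Extinction of contact and percolation processes in a random environment, \emph{Ann. Probab.} 22 (1994).

\bibitem{L} T. M. Liggett, \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}, Springer, 1999.

\bibitem{MeS} B. Meerson and P. V. Sasorov, Extinction rates of established spatial populations, \emph{Phys. Rev. E} 83 (2011), arXiv:1008.4854.

\bibitem{MS} L. M\'enard and A. Singh, Percolation by cumulative merging and phase transition for the contact process on random graphs, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).

\bibitem{M1} T. Mountford, A metastable result for the finite multidimensional contact process, \emph{Canad. Math. Bull.} 36 (1993).

\bibitem{M2} T. Mountford, Existence of a constant for finite system extinction, \emph{J. Statist. Phys.} 96 (1999).

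\bibitem{MMVY} T. Mountford, J.-C. Mourrat, D. Valesin and Q. Yao, Exponential extinction time of the contact process on finite graphs, \emph{Stochastic Process. Appl.} 126 (2016), arXiv:1203.2972.

\bibitem{P} M. Penrose, \emph{Random Geometric Graphs}, Oxford University Press, 2003.

\bibitem{SV1} B. Schapira and D. Valesin, Extinction time for the contact process on general graphs, \emph{Probab. Theory Related Fields} 169 (2017), arXiv:1509.04133.

\bibitem{SV2} B. Schapira and D. Valesin, Exponential rate for the contact process extinction time, arXiv:1806.04491.

\end{thebibliography}

\end{document}
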